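\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathscr P}

\title{\Large\bf Optimal counterexamples to Mubayi's supersaturation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $r$-graph $\F$, let $h_\F(n,q)$ be the least number of copies of $\F$
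forced by $\ex(n,\F)+q$ edges on $n$ vertices, and let $c(n,\F)$ be the least
number produced by inserting one edge into the extremal $r$-graph. Mubayi
conjectured that $h_\F(n,q)\ge q\,c(n,\F)$ whenever $\F$ is stable and not
$r$-partite. This is known to be false. What always holds, as soon as
$c(n,\F)\ge2$, is the trivial bound $h_\F(n,q)\ge q+1$.

We show that the trivial bound is the truth in general. For every $r\ge3$ we
construct arbitrarily large stable non-$r$-partite $r$-graphs $\F$ with
$c(n,\F)=\Omega(n^{v(\F)-C_r})$ and $h_\F(n,q)=q+1$ for all $1\le q\le\delta n$.
For graphs we obtain the same equality for all $q$ up to any prescribed
constant, with $c(n,\F)=\Omega(n^{(1-\varepsilon)v(\F)})$. We also show that, in
every uniformity, the conjectured bound can fail by any power of $n$ throughout
the range $1\le q\le n^{r-\varepsilon}$.
\end{abstract}

\section{Introduction}

Tur\'an's theorem~\cite{Turan} gives the largest number of edges in a graph
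with no clique of a given size, and the same question can be asked for any
forbidden graph or hypergraph. Once this maximum is exceeded, one expects many
copies of the forbidden object to appear at once. Rademacher showed that a
single extra edge forces $\lfloor n/2\rfloor$ triangles, and
Erd\H{o}s~\cite{Erdos62} and Lov\'asz and Simonovits~\cite{LS} extended this to
more extra edges and to larger cliques. Erd\H{o}s and Simonovits~\cite{ES}
proved that an excess of positive density always yields a positive density of
copies. This paper is about how little a smaller excess can yield.

We identify an $r$-uniform hypergraph, or \emph{$r$-graph}, $\HH$ with its edge
set, and write $v(\HH)$ for its number of vertices. A \emph{copy} of $\F$ is a
subgraph isomorphic to $\F$. (Counting labelled embeddings instead multiplies
all counts by $|\mathrm{Aut}(\F)|$.) The \emph{Tur\'an number} $\ex(n,\F)$ is the
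largest size of an $n$-vertex $r$-graph with no copy of $\F$. We call $\F$
\emph{stable} if the extremal $r$-graph is unique for all large $n$, and every
$\F$-free $r$-graph with $(1-o(1))\ex(n,\F)$ edges can be turned into it by
changing $o(n^r)$ edges. Let $c(n,\F)$ be the least number of copies of $\F$
obtained by inserting one edge into the extremal $r$-graph, and let $h_\F(n,q)$
be the least number of copies in any $n$-vertex $r$-graph with $\ex(n,\F)+q$
edges.

Mubayi~\cite{Mubayi10,Mubayi13} proved lower bounds on $h_\F(n,q)$ in terms of
$q\,c(n,\F)$ for color-critical graphs and for several hypergraphs, and proposed
that stability alone should suffice.

\begin{conjecture}[Mubayi~\cite{Mubayi13}]\label{conj}
If $\F$ is a stable non-$r$-partite $r$-graph and $q\ge1$, then
$h_\F(n,q)\ge q\,c(n,\F)$ for all sufficiently large $n$.
\end{conjecture}

Ma and Yuan~\cite{MY} disproved this for graphs when $q\ge4$, and Chen and
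Yuan~\cite{CY} found non-stable graphs with $h_\F(n,1)<c(n,\F)$. Li, Liu, Liu and
Wang~\cite{LLLW} then showed that for all $r\ge2$ and $K>1$ some stable
non-$r$-partite $\F$ satisfies $h_\F(n,q)\le K^{-1}q\,c(n,\F)$ for
$1\le q\le\delta n$. Zhang, Liu, Tang and Hong~\cite{ZLTH} recently obtained
polynomial savings. For each $a\ge3$ they give a stable graph with
$h_\F(n,q)/(q\,c(n,\F))=O(q^{a+3}/n^{a+5})$; the widest range in which this
tends to zero is $q=o(n^{4/3})$. For $r\ge3$ their ratio tends to zero when
$q=o(n^{r-1+\gamma})$, for certain $0<\gamma<1/r$.

In all these stable examples the upper bound on $h_\F(n,q)$ is still a positive
power of $n$. So one may ask whether stability, together with a large one-edge
cost, forces any supersaturation at all. A deletion argument
(Lemma~\ref{lem:trivial}) shows that $h_\F(n,q)\ge q+1$ whenever $c(n,\F)\ge2$.
Our main result is that this can be an equality in the whole range considered
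in~\cite{LLLW}, even though $c(n,\F)$ is close to its largest conceivable order
$n^{v(\F)-r}$.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is a constant $C_r$ for which the following holds. There
are stable non-$r$-partite $r$-graphs $\F$, with arbitrarily many vertices, such
that $c(n,\F)=\Omega(n^{v(\F)-C_r})$ and, for some $\delta_\F>0$ and all
sufficiently large $n$,
\[
 h_\F(n,q)=q+1\qquad\text{for every }1\le q\le\delta_\F n.
\]
\end{theorem}

For graphs we reach the same optimal value for fixed $q$, which is the setting
of Conjecture~\ref{conj}. We do not know whether a linear range is possible here.

\begin{theorem}\label{thm:graph}
For all $Q\ge1$ and $0<\varepsilon<1$ there are stable non-bipartite graphs $\F$,
with arbitrarily many vertices, such that
$c(n,\F)=\Omega(n^{(1-\varepsilon)v(\F)})$ and, for all sufficiently large $n$,
\[
 h_\F(n,q)=q+1\qquad\text{for every }1\le q\le Q.
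\]
\end{theorem}

The third result concerns the range of the failure. If $q=\Omega(n^r)$, then
$h_\F(n,q)=\Omega(n^{v(\F)})$ by~\cite{ES}, and the conjectured bound holds up to
a constant factor. Every smaller exponent is possible.

\begin{theorem}\label{thm:range}
For all $r\ge2$, $K>0$ and $\varepsilon>0$ there is a stable non-$r$-partite
$r$-graph $\F$ such that, for all sufficiently large $n$,
\[
 h_\F(n,q)\le n^{-K}q\,c(n,\F)\qquad\text{for every }1\le q\le n^{r-\varepsilon}.
\]
\end{theorem}

All three results come from one exact Tur\'an theorem, Theorem~\ref{thm:exact}.
Consider $r$-graphs obtained from a complete $p$-partite $r$-graph by adding
some non-crossing edges, where $p$ is large. Given a finite list of patterns of
non-crossing edges, the theorem supplies a single $r$-graph $\F$ that has the
effect of forbidding the whole list. The list may include a pattern $Y$ which
covers every vertex of $\F$. An occurrence of such a pattern leaves no vertex to
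be chosen freely, and creates just one copy of $\F$.

We choose the other patterns so that two structures compete. The first is
extremal, and any new edge completes a small pattern in it. The second has one
edge fewer, but has many places where a new edge completes only a copy of $Y$.
Giving up a few extremal edges to make new edges cheaper is also the mechanism
of~\cite{MY,LLLW}. The main difficulty here is a circularity: the other patterns
must determine $Y$ exactly, yet they must all fit inside $\F$, which has only
$v(Y)$ vertices. For $r\ge3$ we take $Y$ to be a tree whose branches carry a
binary counter, so that very small patterns determine it. For graphs we repeat
one long list of rigid components in all $p$ parts.

The colorings of $\F$ are controlled by the product method of Greenwell and
Lov\'asz~\cite{GL}; see M\"uller~\cite{Muller} for graphs with a prescribed set of
colorings. Li and Liu~\cite{LL} encode finite families by single hypergraphs for
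questions about Tur\'an densities and stability.

Section~\ref{sec:prelim} sets up the language and states
Theorem~\ref{thm:exact}. In Section~\ref{sec:constr} we deduce
Theorems~\ref{thm:main}--\ref{thm:range} from it, and in Section~\ref{sec:exact}
we prove it. Section~\ref{sec:remarks} contains a further consequence and an open
problem.

\section{Preliminaries}\label{sec:prelim}

Two vertices of an $r$-graph are \emph{neighbors} if some edge contains both, and
distances refer to this relation. The \emph{link} of $v$ is the family of
$(r-1)$-sets that form an edge with $v$. An $r$-graph is \emph{linear} if any two
edges share at most one vertex. A \emph{sunflower} is a family of edges whose
pairwise intersections all equal one set, the \emph{kernel}; removing the kernel
from the edges leaves the \emph{petals}. A \emph{star} is a sunflower whose kernel
is one vertex, and an \emph{$L$-star} is a star with $L$ edges.

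\begin{lemma}\label{lem:trivial}
If $c(n,\F)\ge2$, then $h_\F(n,q)\ge q+1$ for every $q\ge1$.
\end{lemma}

\begin{proof}
Suppose that some $r$-graph has $\ex(n,\F)+q$ edges and at most $q$ copies of
$\F$. Delete $q$ edges one at a time, each from a surviving copy; such a copy
exists while more than $\ex(n,\F)$ edges remain. There is exactly one copy before
the last deletion and none after it. So the final $r$-graph is extremal, and
$c(n,\F)=1$.
\end{proof}

Fix $p\ge r$. A \emph{coloring} of a set is any map to $[p]=\{1,\dots,p\}$. It is
\emph{balanced} if the class sizes differ by at most one. An $r$-set is
\emph{crossing} if it receives $r$ different colors, and \emph{bad} otherwise. Let
$t_p(n)$ be the largest number of crossing sets in a coloring of $n\ge p$
vertices. It is attained exactly by the balanced colorings~\cite{Mubayi06}.

\begin{defn}
A \emph{configuration} is a colored $r$-graph all of whose edges are bad. An
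\emph{embedding} of one configuration in another is an injection that sends edges
to edges and preserves colors up to one permutation of $[p]$. Copies,
isomorphisms and automorphisms of configurations are understood in this sense.
For a configuration $B$, let $\widehat B$ be the $r$-graph consisting of $B$ and
all crossing $r$-sets.
\end{defn}

The patterns that cover all of $\F$ are described by the next definition.

\begin{defn}\label{def:frame}
A \emph{frame} on an $N$-set $V$ is a list of $k\ge0$ configurations
$Y_1,\dots,Y_k$ on $V$, with colorings $\pi_1,\dots,\pi_k$ and without isolated
vertices, together with a set $W\subseteq V$, such that:
\begin{enumerate}[label=(F\arabic*)]
\item $U:=Y_1\cup\dots\cup Y_k$ is linear, and the edges of $Y_j$ are crossing
under $\pi_{j'}$ for all $j'\ne j$;
\item every vector in $[p]^k$ equals $(\pi_1(v),\dots,\pi_k(v))$ for at least
$N/(2rp^k)$ vertices $v\in W$;
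\item every automorphism of any $Y_j$ fixes $W$ pointwise and preserves $U$ and
$\pi_1,\dots,\pi_k$.
\end{enumerate}
For $k=0$ we take $W=V$. We write $\mu(B)$ for the largest number of
vertex-disjoint copies of members of $\{Y_1,\dots,Y_k\}$ in a configuration $B$.
\end{defn}

\begin{theorem}\label{thm:exact}
Given $r\ge2$, $k\ge0$ and $\Delta\ge1$, there are $\eta>0$ and $p_0$ such that
for all $p\ge p_0$ and $L\ge2$ there is $M$ with the following property. Let
$Y_1,\dots,Y_k$ be a frame on $N$ vertices. Let $\PP$ be a nonempty finite family
of nonempty configurations without isolated vertices. Suppose that all these
configurations have maximum degree at most $\Delta$, and that
\begin{equation}\label{eq:size}
 \sum_{P\in\PP}v(P)\le\eta N\qquad\text{and}\qquad M|\PP|\le N.
\end{equation}
For large $n$, let $X_n$ be a balanced $n$-vertex configuration, with
$|X_n|-|X_{n-1}|=O(1)$, such that:
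\begin{enumerate}[label=\textup{(X\arabic*)}]
\item $X_n$ contains no member of $\PP$, no $Y_j$ and no $L$-star;
\item every $\PP$-free $n$-vertex configuration $B$ has $|B|-\mu(B)\le|X_n|$, and
if $B$ is balanced then equality implies $B\cong X_n$.
\end{enumerate}
Then there is a stable non-$r$-partite $r$-graph $\F$ on $N$ vertices such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\widehat X_n$ is the unique extremal $\F$-free $r$-graph for all large $n$;
\item if adding any new bad edge to $X_n$ creates a member of $\PP$ with at most
$s$ vertices, then $c(n,\F)=\Omega(n^{N-s})$;
\item if $B$ is $\PP$-free and has no $L$-star, then the number of copies of $\F$
in $\widehat B$ is at most the total number of copies of $Y_1,\dots,Y_k$ in $B$.
\end{enumerate}
\end{theorem}

Note that $\eta$ does not depend on $p$. Whenever we define a family $\PP$, its
members are taken up to isomorphism and without isolated vertices.

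\section{Constructions with few copies of \texorpdfstring{$\F$}{F}}\label{sec:constr}

In this section we take Theorem~\ref{thm:exact} for granted. We begin with its
simplest application, in which the frame is empty.

\subsection{The range \texorpdfstring{$q\le n^{r-\varepsilon}$}{of q}}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Choose $s>r$ so that $b:=\binom sr$ satisfies $\varepsilon(b-1)\ge s+K+1$. Take
$k=0$, $\Delta=b$, $L=b+1$ and $p=p_0$. Let $X_n$ be the balanced configuration
whose edges form one clique $K_s^{(r)}$ in each color class. Let $\PP$ consist of
all single bad edges that are not monochromatic, and all one-colored
configurations with exactly $b$ edges other than $K_s^{(r)}$. Choose $N$ large
enough for~\eqref{eq:size}.

Condition (X1) is clear. Adding an edge to $K_s^{(r)}$ and deleting one of its old
edges gives an $r$-graph with $b$ edges that covers between $s+1$ and $s+r$
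vertices. Hence, in a $\PP$-free configuration, all edges are monochromatic and
each class spans at most $b$ of them, with equality only for $K_s^{(r)}$. This
proves (X2). The same observation and Theorem~\ref{thm:exact}(b) give
$c(n,\F)=\Omega(n^{N-s-r})$.

Let $B$ be a balanced configuration consisting of $q+pb$ distinct $r$-sets chosen
uniformly at random inside one class. Then $|\widehat B|=\ex(n,\F)+q$. Every copy
of $\F$ in $\widehat B$ uses at least $b$ edges of $B$, by
Theorem~\ref{thm:exact}(c) applied to the edges of $B$ that it uses. So each
injection from $V(\F)$ is an embedding with probability $O((q/n^r)^b)$, and
$h_\F(n,q)=O(n^N(q/n^r)^b)$. For $q\le n^{r-\varepsilon}$ we get
\[
 \frac{h_\F(n,q)}{q\,c(n,\F)}=O\bigl(n^s(q/n^r)^{b-1}\bigr)=O(n^{-K-1}).\qedhere
\]
\end{proof}

\subsection{Hypergraphs with exactly \texorpdfstring{$q+1$}{q+1} copies}

Fix $r\ge3$, and put $b:=\binom{r+2}{r}$ and $\beta:=b-(r+2)>0$. Take sets
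$J\subset J^+$ of sizes $r-1$ and $r+2$. Let $S$ be the infinite $r$-graph formed
by the clique on $J^+$ and the \emph{pendant edges} $J\cup\{x\}$, for infinitely
many further \emph{pendant vertices} $x$. By the sunflower lemma~\cite{ER}, there
is $R\ge2b+3$ such that every $r$-graph with more than $R$ edges contains a
sunflower with $b+2$ edges.

\begin{lemma}\label{lem:S}
Let $G$ be a finite $r$-graph without isolated vertices. If every subgraph of $G$
with at most $R$ edges embeds in $S$, then so does $G$. In that case
$|G|\le v(G)+\beta$, with equality only if $G$ is the whole clique together with
some pendant edges.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $|G|>R$. Take a sunflower $\Sigma$ with
$b+2$ edges and kernel $J'$. Any embedding of $\Sigma$ in $S$ uses two pendant
edges, so it maps $J'$ onto $J$. Let $E$ be the set of edges of $G$ that do not
contain $J'$. Any $b+1$ or fewer of them embed together with $\Sigma$, and are then
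mapped into $J^+$. Thus $|E|\le b$ and $|J'\cup\bigcup E|\le r+2$, so $G$ embeds
in $S$.

Each pendant edge has a vertex of its own. A set of clique edges covering $u$
vertices has size at most $u$ if $u\le r+1$, and at most $u+\beta$ if $u=r+2$.
The second assertion follows.
\end{proof}

We shall apply Theorem~\ref{thm:exact} with $k=1$, $\Delta=R$, $L=b+4$ and
$p=\max\{p_0,6\}$. All of these depend only on $r$. Let $d$ be a large integer.

A monochromatic edge is called \emph{plain}. An \emph{arrow} is an edge with $r-1$
vertices of one color, its \emph{tails}, and one vertex of another color, its
\emph{head}. Since $r\ge3$, arrows are bad, and embeddings preserve heads and
tails. The \emph{color} of an arrow is that of its tails. A \emph{child} of an
arrow $e$ is an arrow whose head is a tail of $e$, and a \emph{source} is a vertex
that is the head of two arrows.

We describe the configuration $Y$ by the color sequences along its branches. For
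$x\in\{2,3,4,5\}$, the \emph{block} $\mathsf b_x$ is the word that starts with
$1,x$ and continues with the other $p-2$ colors in increasing order. For
$0\le j<2^d$, let $\mathsf c_j$ be the $d$-digit binary expansion of $j$, written
with $\mathsf b_2$ for $0$ and $\mathsf b_3$ for $1$. Let $\DD$ consist of the
one-letter word $2$ and all nonempty prefixes of the words
\begin{equation}\label{eq:words}
 \mathsf c_0\,\mathsf x_1\mathsf c_1\,\mathsf x_2\mathsf c_2\cdots
 \mathsf x_{2^d-1}\mathsf c_{2^d-1},
 \qquad \mathsf x_j\in\{\mathsf b_4,\mathsf b_5\}.
\end{equation}
The tree $Y$ has one arrow $e_u$ for each $u\in\DD$. Its tails are $r-1$ new
vertices, colored by the last letter of $u$. The arrows $e_1$ and $e_2$ have a
common head of color $p$, which is the only source. The arrows $e_{ux}$ with
$ux\in\DD$ have distinct tails of $e_u$ as their heads; there is room for this, as
$u$ has at most two one-letter extensions. Put $N:=v(Y)\ge2^{2^d-1}$ and
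$\ell:=2(d+1)p$.

\begin{lemma}\label{lem:tree}
Two words of $\DD$ with the same last $\ell$ letters are extended in $\DD$ by the
same letters. Moreover, $Y$ is a frame when $W$ is taken to be its set of heads.
\end{lemma}

\begin{proof}
Any $\ell$ consecutive letters of~\eqref{eq:words} include a complete factor
$\mathsf x_j\mathsf c_j$. It can be recognized, since blocks start at the
occurrences of $1$, and it reveals $j$. So the last $\ell$ letters determine the
length of the word and the part of its last block written so far. These determine
its extensions.

The tree $Y$ is linear. An automorphism fixes the source, and hence the first $p$
arrows of the long branch, whose colors are $1,\dots,p$. So it preserves colors,
and therefore fixes every arrow and every head. This gives (F1) and (F3).

Let $A$ be the number of words in $\DD$ that end with a complete block
$\mathsf b_2$ or $\mathsf b_3$. At most $A/d$ words end with a complete block
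$\mathsf b_4$ or $\mathsf b_5$, and there are at most $A/d$ words of the
form~\eqref{eq:words}. Hence $|Y|\le p(A+A/d)+1$, and each color has at least
$A-A/d$ heads. Since $N=(r-1)|Y|+1$, (F2) holds for large $d$.
\end{proof}

Here are the two competing structures. In the balanced configuration $X_n$, each
color class spans a copy of the clique of $S$ with pendant edges at all its other
vertices, and there are no further edges. Thus $|X_n|=n+p\beta$. For
$(q+1)N\le n/(2p)$, we obtain $Z_{n,q}$ from $X_n$ in three steps: delete one clique
edge in class $1$; place $q+1$ disjoint copies of $Y$ on pendant vertices, keeping
their colors; and delete the pendant edge at each head. As $Y$ has one more arrow
than it has heads,
\begin{equation}\label{eq:Z}
 |Z_{n,q}|=|X_n|+q.
\end{equation}

Let $\PP$ be the family of all configurations with at most $d^2$ edges and maximum
degree at most $R$ that embed in no $X_n$ and in no $Z_{n,q}$. It has
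$2^{O(d^2\log d)}$ members, each with at most $rd^2$ vertices. So~\eqref{eq:size}
holds for large $d$.

Let $B$ be a $\PP$-free configuration. Then
\begin{equation}\label{eq:local}
 \parbox{0.8\textwidth}{any at most $d^2$ edges of $B$ with maximum degree at most
 $R$ form a configuration that embeds in some $X_n$ or some $Z_{n,q}$.}
\end{equation}
Applying this to at most three edges, we see the following. Every edge of $B$ is
plain or an arrow, and no head lies in a plain edge. Every vertex is a tail of at
most one arrow and the head of at most two, and no source is a tail.

Consequently, the two arrows at a source, their children, the children of those,
and so on, form a tree. Different sources have vertex-disjoint trees. Call a vertex
\emph{idle} if it is not a head and lies in no plain edge.

\begin{lemma}\label{lem:source}
If the tree of a source of $B$ has no idle vertex, then it is a copy of $Y$.
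\end{lemma}

\begin{proof}
For each tail $x$ in the tree, let $e(x)$ be the arrow with head $x$ if there is
one, and otherwise a plain edge containing $x$. For an arrow $e$ of the tree, let
$e^+$ consist of $e$ and the edges $e(x)$ for all its tails $x$. Every embedding of
$e^+$ in $Z_{n,q}$ maps the children of $e$ bijectively onto the children of its
image. Indeed, a tail that is not a head lies in a plain edge of $e^+$, so its
image is not a head either.

Apply~\eqref{eq:local} to the union of $e^+$ over the two arrows $e$ at the source.
The source must go to the source of a copy of $Y$. So one of the two arrows has no
child, and the other has exactly one. Now follow the second branch. At each step
apply~\eqref{eq:local} to the childless arrow, the path found so far, and $e^+$ for
the last arrow $e$ of this path. We find that the branch starts with $p$ arrows,
each the only child of the one before. Let $I$ consist of these and the childless
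arrow. After renaming the colors of $B$, we may assume that $I$ is colored as the
corresponding part of $Y$. Then an embedding in $Z_{n,q}$ of any configuration
containing $I$ preserves colors.

Let $e$ be an arrow of the tree, and suppose that the colors of the arrows from the
source to $e$ spell a word $u\in\DD$ of length at least $p$. Take $I$, $e^+$ and the
last $\ell$ arrows on this path, or the whole path if it is shorter. These are at
most $d^2$ edges, of maximum degree at most $r+1$, so they embed in some $Z_{n,q}$
with their colors. The image of $e$ is an arrow $e_{u'}$ of a copy of $Y$, where
$u'=u$ or $u'$ has the same last $\ell$ letters as $u$. By Lemma~\ref{lem:tree},
$e$ has exactly one child of color $x$ for each $x$ with $ux\in\DD$, and no other
children. The lemma follows by induction on the length of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $X_n$ and $Z_{n,q}$ are $\PP$-free by definition. Two pendant edges of one
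class share $r-1\ge2$ vertices, so a star in either configuration has at most one
pendant edge, $b$ clique edges and two arrows. Hence neither contains an $L$-star.
As $X_n$ has no arrows, (X1) holds.

For (X2), let $B$ be $\PP$-free on $n$ vertices. Let $G_i$ be the $r$-graph formed
by its plain edges of color $i$, and put $\beta_i:=|G_i|-v(G_i)$.
By~\eqref{eq:local} and Lemma~\ref{lem:S}, $\beta_i\le\beta$. The number of arrows
is the number of heads plus the number of sources. Therefore
\[
 |B|=n+\sum_{i=1}^p\beta_i+\#\{\text{sources}\}-\#\{\text{idle vertices}\}.
\]
If $B$ has no arrow, then $|B|\le|X_n|$, and Lemma~\ref{lem:S} shows that a balanced
$B$ attains equality only if $B\cong X_n$. Suppose that $B$ has an arrow. An arrow
together with a clique $K_{r+2}^{(r)}$ in every class is a member of $\PP$, so
$\sum_i\beta_i\le p\beta-1$. By Lemma~\ref{lem:source}, the number of sources minus
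the number of idle vertices is at most $\mu(B)$. So $|B|-\mu(B)\le|X_n|-1$, and
(X2) holds.

Let $\F$ be given by Theorem~\ref{thm:exact}, and add a bad edge $e$ to $X_n$. If $e$
is plain, then by Lemma~\ref{lem:S} its class contains a member of $\PP$ with at most
$R$ edges. Otherwise $e$ and the $p$ cliques form a member of $\PP$. Hence
$c(n,\F)=\Omega(n^{N-C_r})$ with $C_r:=\max\{rR,\,p(r+2)+r\}$, while $N\to\infty$
with $d$.

Put $\delta_\F:=1/(4pN)$ and let $1\le q\le\delta_\F n$. By~\eqref{eq:Z},
$\widehat Z_{n,q}$ has $\ex(n,\F)+q$ edges. Since $Y$ is connected and consists of
arrows, $Z_{n,q}$ contains exactly $q+1$ copies of $Y$. Theorem~\ref{thm:exact}(c)
gives $h_\F(n,q)\le q+1$, and Lemma~\ref{lem:trivial} gives equality.
\end{proof}

\subsection{Graphs with exactly \texorpdfstring{$q+1$}{q+1} copies}\label{sec:graph}

Now let $r=2$, so that a configuration is just a graph in each color class. Call a
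graph \emph{near-cubic} if one vertex has degree $2$ and all others have degree $3$.
Such a graph has odd order.

The Frucht graph~\cite{Frucht} is a $3$-connected cubic graph on $12$ vertices with
no nontrivial automorphism. Delete one fixed edge from it, and call the result a
\emph{bead} and the ends of the deleted edge its \emph{ports}. A bead is
$2$-connected and has no nontrivial automorphism. A \emph{chain} is a sequence of
disjoint beads in which consecutive beads are joined by an edge between ports, no
port being used twice. Joining the two unused ports to a new vertex gives a
\emph{necklace}.

Let $s>12$ be odd. A necklace with $s$ beads is $2$-connected and near-cubic. It has
$12s+1$ vertices, $18s+1$ edges and matching number at most $6s$. Its only subgraphs
isomorphic to a bead are its beads, because any cycle not inside a bead visits all
of them. An automorphism fixes the vertex of degree $2$. It cannot reverse the chain,
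as it would then swap the ports of the middle bead. So it is trivial. Since each bead
has two orientations, there are at least $2^{s-1}$ non-isomorphic necklaces with $s$
beads.

We apply Theorem~\ref{thm:exact} with $k=Q+1$ and $\Delta=L=5$. Take $p$ large in
terms of $Q$ and $\varepsilon$, and then $s$ large. Let $g$ be the largest multiple
of $p^Q$ with $b:=kg\le2^{s-2}$. Choose pairwise non-isomorphic necklaces with $s$
beads as follows:
\begin{itemize}
\item families $\mathcal C_1,\dots,\mathcal C_k$, each with $g-1$ members;
\item \emph{tags} $T_{i,j}$ for $i\in[p]$, $j\in[k]$, and extra tags $T_{i,0}$ for
$i\in[Q]$.
\end{itemize}
Let $Y_j$ be the configuration whose $i$th class is the disjoint union of $T_{i,j}$
and the members of $\mathcal C_j$. It has $N:=pg(12s+1)\ge ps2^s/k$ vertices.

\begin{lemma}\label{lem:pack}
The configurations $Y_1,\dots,Y_k$ can be placed on one vertex set so as to form a
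frame.
\end{lemma}

\begin{proof}
Let $V=W=[p]^k\times[N/p^k]$, and let $\pi_j$ be the $j$th coordinate. On the set
$\pi_j^{-1}(i)$, which has size $N/p$, join two vertices if they agree under some
$\pi_{j'}$ with $j'\ne j$. This graph has maximum degree at most $QN/p^2$. Sauer and
Spencer~\cite{SS} proved that two $t$-vertex graphs with maximum degrees
$\Delta_1,\Delta_2$ have an edge-disjoint placement on $t$ vertices if
$2\Delta_1\Delta_2<t$. As $p>6Q$, we can place the $i$th class of $Y_j$ on
$\pi_j^{-1}(i)$ avoiding all these pairs. This gives (F1), and (F2) is clear. The
tags force every automorphism of $Y_j$ to preserve colors. It then fixes each
component and is trivial, which gives (F3).
\end{proof}

Choose $\nu$ with $0\le\nu-6s(b+1)\le3$ such that $\kappa:=(3\nu+b)/4$ is an integer.
Note that $\kappa\le\nu$. We define two balanced $n$-vertex configurations, both
padded with isolated vertices. Each class of $X_n$ contains $\kappa$ disjoint copies
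of $K_{1,4}$. The $i$th class of $Z_n$ contains disjoint copies of all members of
$\mathcal C_1\cup\dots\cup\mathcal C_k$ and of all tags with first index $i$. If
these are $b_i\in\{b,b+1\}$ necklaces, the class also has $\nu-6sb_i$ components
$K_{1,3}$. It then has $3\nu+b_i$ edges and matching number at most $\nu$. Thus $Z_n$
has $pb+Q$ necklaces, and
\[
 |X_n|=p(3\nu+b),\qquad |Z_n|=|X_n|+Q.
\]

Let $\PP$ consist of the following configurations. Those in (P2) and (P3) lie in one
class.
\begin{enumerate}[label=(P\arabic*)]
\item Those with at most $2^{15}$ edges and maximum degree at most $5$ that embed in
neither $X_n$ nor $Z_n$.
\item The matching with $\nu+1$ edges, all necklaces with fewer than $s$ beads, and
all chains with $s+1$ beads.
\item Each necklace with $s$ beads that is not used in $Z_n$, and two disjoint copies
of each one that is.
\item Disjoint tags $T_{i,j}$ and $T_{i',j'}$, in one class if $i\ne i'$ and in two
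different classes if $i=i'$.
\item A copy of $K_{1,4}$ with a disjoint matching, of size $\kappa$ in the same class
or of size $\kappa+1$ in another class.
\end{enumerate}
Both $X_n$ and $Z_n$ are $\PP$-free. For the short necklaces in (P2), note that at
most one edge could leave the vertex set of a near-cubic subgraph of a necklace, so
such a subgraph must be spanning.

For large $s$ we have $|\PP|=O(2^s)$ and $\sum_Pv(P)=O(s2^s)$, with absolute implied
constants. Since $N\ge ps2^s/k$, our choice of $p$ and $s$ ensures~\eqref{eq:size},
and also $\sum_Pv(P)\le\varepsilon N$.

\begin{lemma}\label{lem:necklace}
Every connected near-cubic subgraph $C$ of a $\PP$-free configuration is a necklace
with $s$ beads.
\end{lemma}

\begin{proof}
Let $x$ be the vertex of degree $2$, and let $v\ne x$. The ball of radius $12$ around
$v$ in $C$ has fewer than $2^{15}$ edges and is not a star. By (P1) it has an
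embedding $f$ in a necklace with $s$ beads, and $f(v)$ lies in some bead $A$.

If $y\ne x$ is within distance $11$ of $v$, then all three edges at $f(y)$ are images
of edges at $y$. For $y=x$, at most one edge at $f(y)$ is an exception. The bead $A$
stays connected when one edge is removed. Walking in it from $f(v)$, we see that all
its vertices are images of vertices within distance $11$ of $v$. Each edge of $A$ has
an end that is not the image of $x$, so all its edges are images too. Hence $v$ lies
in a bead of $C$.

If two beads of $C$ intersect, then their union embeds in a necklace with $s$ beads by
(P1), so they coincide. As $C$ has odd order, its beads partition $V(C)\setminus\{x\}$.
Contracting them gives a connected $2$-regular multigraph, so $C$ is a necklace. By (P2)
it has exactly $s$ beads.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Condition (X1) is clear. To verify (X2), let $B$ be $\PP$-free. By (P1), its maximum
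degree is at most $4$.

Suppose first that $B$ contains $K_{1,4}$. Together with a triangle or a path with
three edges, this star would embed in neither $X_n$ nor $Z_n$. So $B$ is a star
forest, and by (P5) each class has at most $\kappa$ nontrivial components. Hence
$\mu(B)=0$ and $|B|\le4\kappa p=|X_n|$, and a balanced $B$ attains equality only if
$B\cong X_n$.

Now suppose that $B$ has maximum degree at most $3$. We use the standard way of
bounding size by degree and matching number (compare~\cite{CH}). Let $B_i$ be the
graph in class $i$. By (P2) and the Tutte--Berge formula~\cite{Berge}, there is a
vertex set $S_i$ with $|S_i|+\sum_C\lfloor v(C)/2\rfloor\le\nu$, where $C$ runs over
the components of $B_i-S_i$. Such a component has at most $3\lfloor v(C)/2\rfloor$
edges, unless it is near-cubic, when it has one more. So $|B_i|$ is at most $3\nu$ plus
the number of near-cubic components of $B_i-S_i$.

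By Lemma~\ref{lem:necklace}, (P3) and (P4), we can rename the colors so that these
components, over all $i$, form a subcollection of the $pb+Q$ colored necklaces of
$Z_n$. Suppose that $u$ of the latter are absent. Then $|B|\le|X_n|+Q-u$. Each absent
necklace spoils at most one of $Y_1,\dots,Y_k$, so $\mu(B)\ge Q+1-u$. Thus
$|B|-\mu(B)\le|X_n|-1$, and (X2) holds.

Let $\F$ be given by Theorem~\ref{thm:exact}. By the first case, adding a bad edge to
$X_n$ creates a member of $\PP$. Hence $c(n,\F)=\Omega(n^{(1-\varepsilon)N})$. The tags
show that $Z_n$ contains exactly one copy of each $Y_j$, and these $Q+1$ copies are
disjoint. For $1\le q\le Q$, delete one edge from each of $Q-q$ of them, and call the
result $B$. Then $\widehat B$ has $\ex(n,\F)+q$ edges and at most $q+1$ copies of $\F$.
Lemma~\ref{lem:trivial} completes the proof.
\end{proof}

\section{The exact Tur\'an theorem}\label{sec:exact}

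It remains to prove Theorem~\ref{thm:exact}. Put
\[
 D:=r(k+1)\Delta+k+3,\qquad a:=D^2+5,\qquad \eta:=\frac1{16rD^3},\qquad
 \rho:=\prod_{i=1}^{r-1}\Bigl(1-\frac ip\Bigr).
\]
Throughout, $p_0$ is large in terms of $r,k,\Delta$, and $M$ is large in terms of
$r,k,\Delta,p,L$. Note that $t_p(n)-t_p(n-1)=(\rho+o(1))\binom{n-1}{r-1}$.

Let $H$ be the $r$-graph obtained from the complete graph $K_{p+1}$ by adding $r-2$ new
vertices to each edge. We use three known results.

\begin{lemma}[\cite{Erdos64,ES}]\label{lem:blowup}
Fix an $r$-graph $G$. For large $n$, an $n$-vertex $r$-graph with $\Omega(n^{v(G)})$
copies of $G$ contains any fixed blowup of $G$.
\end{lemma}

\begin{lemma}[\cite{Gowers,NRS,RS}]\label{lem:removal}
Fix an $r$-graph $G$. An $n$-vertex $r$-graph with $o(n^{v(G)})$ copies of $G$ can be
made $G$-free by deleting $o(n^r)$ edges.
\end{lemma}

\begin{lemma}[\cite{Simonovits} for $r=2$; \cite{Mubayi06,Pikhurko} for $r\ge3$]
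\label{lem:H}
We have $\ex(n,H)=(\rho+o(1))\binom nr$. Every $H$-free $r$-graph with
$(\rho-o(1))\binom nr$ edges differs in $o(n^r)$ edges from the family of crossing sets
of some balanced coloring.
\end{lemma}

\subsection{Construction of \texorpdfstring{$\F$}{F}}

The $r$-graph $\F$ lives on the vertex set $V$ of the frame. Each vertex $v$ will get a
label $(\varphi(v),\lambda(v))$. The first part defines a homomorphism to an $r$-graph
$\Phi$, and is responsible for stability. The coordinates of the second part are the
colorings of $\F$ that we intend to allow.

Form $\Phi$ from $H$ as follows. Add new vertex sets $A_h:=\{h\}\times[a+r]$ for
$h\in V(H)\cup\{0\}$, where $0\notin V(H)$. For each $h\in V(H)$, add as edges all
$r$-subsets of $\{h\}\cup A_h$ and all $r$-subsets of $A_h\cup A_0$.

A \emph{type} is a multiset of $r-1$ colors, and it is \emph{simple} if no color is
repeated. A color $x$ \emph{fits} a type if the type is simple and does not contain $x$.
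A set $\LL$ of types is \emph{irregular} if it contains $D$ pairwise disjoint simple
types, and no color fits all of its members.

Let $m$ be $k+|\PP|$ plus the number of irregular sets, so that $m\ge2$. Assign the
coordinates $1,\dots,k$ to $Y_1,\dots,Y_k$, and one further coordinate in $[m]$ to each
$P\in\PP$ and to each irregular set. Let $\Lambda_i$ be the set of vectors in $[p]^m$
that are constant on $\{1,\dots,i-1\}$ and constant on $\{i+1,\dots,m\}$. Put
$\Lambda:=\bigcup_i\Lambda_i$, and note that $|\Lambda|\le p^3m$. We write
$\langle y\rangle$ for the constant vector with value $y$, and $\langle y;i,x\rangle$ for
the vector obtained from it by changing coordinate $i$ to $x$. Both lie in $\Lambda$.

\medskip\noindent\emph{Special vertices.}
We choose the following vertices in $W$, at pairwise distance at least $4$ in $U$:
\begin{itemize}
\item for each $(\varphi,\lambda)\in V(\Phi)\times\Lambda$, a \emph{cluster} of
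$L(p^{r-1}+kp)$ \emph{core vertices}, which receive this label and satisfy
$\pi_j=\lambda_j$ for $j\le k$;
\item a vertex $z_\LL$ for each irregular set $\LL$;
\item for each $P\in\PP$, a set of \emph{pattern vertices} on which we put a copy of $P$,
in such a way that its edges are crossing under $\pi_1,\dots,\pi_k$.
\end{itemize}
This can be done greedily, in the order listed. Each choice excludes at most $2D^3$
vertices. By~\eqref{eq:size}, the first two kinds exclude fewer than $N/(8rp^k)$ vertices
in all, so (F2) leaves room for them. The pattern vertices exclude at most $N/(8r)$ more.
A new pattern vertex must avoid at most $D$ colors under each $\pi_j$. By (F2), at least
$(1-D/p)^kN/(2r)\ge N/(4r)$ vertices of $W$ do so, and one of them is still available.
Vertices that are not special are called \emph{ordinary}.

\medskip\noindent\emph{The remaining labels.}
Greedily give each non-core vertex $v$ a value $\gamma(v)\in[a]$, subject to three rules.
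Vertices within distance $2$ in $U\cup\bigcup\PP$ get different values. A $U$-neighbor of
a pattern vertex avoids the color which that vertex has in its pattern. A $U$-neighbor of
a core vertex $u$ avoids the entries of $\lambda(u)$, and also avoids $x$ if
$\varphi(u)=(0,x)$. At most $D^2+4$ values are forbidden at any step.

For non-core $v$, put $\lambda_j(v):=\pi_j(v)$ for $j\le k$ and $\lambda_i(v):=\gamma(v)$
for $i>k$. There is one exception: in the coordinate of $P\in\PP$, the vertices of $P$ get
their colors in $P$. Put $\varphi(v):=(h,\gamma(v))$ if $v$ is a $U$-neighbor of a core
vertex $u$ with $\varphi(u)=h\in V(H)$, and $\varphi(v):=(0,\gamma(v))$ otherwise.

Call an $r$-set \emph{proper} if $\varphi$ maps it onto an edge of $\Phi$ and it is
crossing under every $\lambda_i$. Call it \emph{proper outside $i$} if this holds except
possibly for $\lambda_i$. An edge of $U$ meets the closed $U$-neighborhood of at most one
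special vertex. So the rules for $\gamma$ and (F1) make the edges of $Y_j$ proper outside
$j$. Likewise, the edges of $P\in\PP$ are proper outside the coordinate of $P$.

Since $U$ is linear, its edges at $z_\LL$ form a star. Under $\gamma$, the petals have
pairwise disjoint simple types, and there are at most $D$ of them. So we can fix an image
$\LL'$ of $\LL$ under a permutation of the colors that contains all these types.

\medskip\noindent\emph{The edges.}
A core vertex $u$ is an \emph{anchor} if $\varphi(u)=(0,x)$ with $x>a$, and
$\lambda_i(u)>a$ for all $i>k$. The edges of $\F$ are:
\begin{enumerate}[label=(E\arabic*)]
\item the edges of $U$ and of all $P\in\PP$;
\item all proper sets of $r$ core vertices, or of $r-1$ core vertices and a pattern vertex;
\item all proper sets of $r-1$ anchors and an ordinary vertex;
\item for each irregular $\LL$, with coordinate $i$, a star at $z=z_\LL$ with petals in the
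core. Its edges are proper outside $i$, and its petals have $\lambda_i$-types in $\LL'$.
Each type in $\LL'$ occurs at least $L$ times. For each $j\le k$ and $x\ne\pi_j(z)$, at
least $L$ petals contain a vertex $u$ with $\pi_j(u)=x$.
\end{enumerate}
To see that the star in (E4) exists, first consider a type $\{x_1,\dots,x_{r-1}\}\in\LL'$.
Take distinct colors $y_1,\dots,y_{r-1}$ that do not occur in $\lambda(z)$, and form petals
from the clusters $((0,a+t),\langle y_t;i,x_t\rangle)$, $t\in[r-1]$. Next consider $j$ and
$x$. As $D\ge k+3$, some simple type $\{y_1,\dots,y_{r-1}\}\in\LL'$ avoids $x$ and the
entries of $\lambda(z)$. Form petals from the clusters with the same $\varphi$-labels as
before and with vectors
$\langle y_1;j,x\rangle,\langle y_2\rangle,\dots,\langle y_{r-1}\rangle$. The clusters are
large enough for all petals at $z$ to be disjoint.

\begin{lemma}\label{lem:props}
The $r$-graph $\F$ has the following properties.
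\begin{enumerate}[label=\textup{(\roman*)}]
\item It is contained in a blowup of $\Phi$.
\item Its bad edges under $\pi_j$ are exactly those of $Y_j$, and every automorphism of $Y_j$
is an automorphism of $\F$.
\item If $i$ is the coordinate of $P\in\PP$, then the bad edges under $\lambda_i$ form the
configuration $P$, and every other edge has at most one vertex in $P$.
\item If $i$ is the coordinate of $\LL$, then the edges at $z_\LL$ form a star whose petals
have $\lambda_i$-types in $\LL'$, and all other edges are crossing under $\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything except the statement on automorphisms is immediate from the construction. By (F3),
an automorphism of $Y_j$ fixes all special vertices and preserves $U$ and $\pi_1,\dots,\pi_k$.
It therefore preserves (E1), (E2) and (E4). An ordinary vertex $v$ has $\gamma(v)\le a$, so
whether it forms a proper set with given anchors depends only on $\pi_1(v),\dots,\pi_k(v)$.
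Hence (E3) is preserved as well.
\end{proof}

\subsection{Colorings of \texorpdfstring{$\F$}{F}}

We now show that every unintended coloring of $\F$ has a large bad star. Let $\Gamma$ be the
graph on $V(\Phi)\times\Lambda$ in which two labels are adjacent if their first parts are
neighbors in $\Phi$ and their vectors differ in every coordinate. The first half of the next
proof follows the method of Greenwell and Lov\'asz~\cite{GL}.

\begin{lemma}\label{lem:product}
Up to a permutation of the colors, every proper $p$-coloring of the graph $\Gamma$ has the form
$(\varphi,\lambda)\mapsto\lambda_i$ for some $i\in[m]$.
\end{lemma}

\begin{proof}
Let $G_0$ be the neighbor graph of $\Phi$, and let $G_t:=G_{t-1}\times K_p$ be the categorical
product. These graphs are connected, and $G_0$ contains $K_{p+1}$. We claim that, up to a
permutation, every proper $p$-coloring $f$ of $G_t$ is the projection to one of the $t$ factors
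$K_p$. For $t=0$ there is no such coloring.

Let $t\ge1$, and suppose that $f(u,\cdot)$ is a bijection for some $u\in V(G_{t-1})$. If $u'$ is
adjacent to $u$, then $f(u',x)\ne f(u,y)$ for all $y\ne x$, so $f(u',\cdot)=f(u,\cdot)$. By
connectivity, $f$ is the last projection. Otherwise, choose for each $u$ a color $g(u)$ that
$f(u,\cdot)$ takes twice. Then $f(u,x)\ne g(u')$ for all $x$ and all $u'$ adjacent to $u$. In
particular $g$ is proper, so it is a projection by induction. The neighbors of $u$ then take
every color except $g(u)$, which forces $f(u,x)=g(u)$. This proves the claim.

The set $V(\Phi)\times\Lambda_i$ induces a copy of $G_3$ in $\Gamma$, or of $G_2$ if
$i\in\{1,m\}$. So a proper coloring of $\Gamma$ equals $\sigma_i(\lambda_{h(i)})$ on this set,
for some permutation $\sigma_i$ and some $h(i)\in\{i-1,i,i+1\}\cap[m]$. The constant vectors
show that all $\sigma_i$ are equal. The vectors whose only change of value is between $i$ and
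$i+1$ lie in $\Lambda_i\cap\Lambda_{i+1}$. They show that $h(i)\le i$ if and only if
$h(i+1)\le i$. Let $i_0$ be the least index with $h(i_0)\le i_0$. Then $h(i)=i+1$ for $i<i_0$,
$h(i_0)=i_0$, and $h(i)=i-1$ for $i>i_0$. In each case $\lambda_{h(i)}=\lambda_{i_0}$ on
$\Lambda_i$.
\end{proof}

\begin{lemma}\label{lem:colorings}
Let $\chi$ be a coloring of $\F$ whose bad edges contain no $L$-star and no member of $\PP$.
Then, up to a permutation of the colors, $\chi$ is one of $\pi_1,\dots,\pi_k$.
\end{lemma}

\begin{proof}
Each cluster has at least $pL$ vertices, so we can assign to it a color that $\chi$ takes on it
at least $L$ times. Two labels that are adjacent in $\Gamma$ extend, by means of constant vectors,
to $r$ labels whose clusters span only proper transversals. If the two clusters had the same
assigned color, (E2) would give a bad $L$-star. So the assigned colors form a proper coloring of
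$\Gamma$. By Lemma~\ref{lem:product}, we may assume that they are given by some $\lambda_i$.

Let $v$ be a core or pattern vertex, and suppose that $x:=\chi(v)\ne\lambda_i(v)$. Choose distinct
colors $y_1,\dots,y_{r-1}>a$ that differ from $x$ and from the entries of $\lambda(v)$. Take $r-1$
clusters with vectors
\[
 \langle y_1;i,x\rangle,\ \langle y_2\rangle,\ \dots,\ \langle y_{r-1}\rangle
\]
whose $\varphi$-labels form an edge of $\Phi$ with $\varphi(v)$. Then $v$ forms an edge with every
transversal of these clusters, and the first cluster has $L$ vertices of color $x$. This gives a
bad $L$-star. Hence $\chi=\lambda_i$ on all core and pattern vertices. In particular, $i$ is not
the coordinate of a member of $\PP$.

Nor is $i$ the coordinate of an irregular set $\LL$. Otherwise $\chi(z_\LL)$ would fail to fit some
type in $\LL'$, and the $L$ petals of that type in (E4) would give a bad $L$-star.

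Thus $i\le k$. The argument for core vertices now applies to ordinary vertices too, since the
clusters with the displayed vectors and $\varphi$-labels $(0,a+1),\dots,(0,a+r-1)$ consist of
anchors. The last condition in (E4) deals with the vertices $z_\LL$. So $\chi=\pi_i$.
\end{proof}

\subsection{From stability to a partition}

Fix $\varepsilon>0$, small in terms of $r$, $p$ and $N$. The constants implied by $O(\varepsilon)$
below do not depend on $\varepsilon$. Call an $n$-vertex $r$-graph \emph{dense} if its minimum
degree is at least $(\rho-\varepsilon)\binom{n-1}{r-1}$. To \emph{prune} an $r$-graph is to delete
a vertex of minimum degree repeatedly until what remains is dense.

\begin{lemma}\label{lem:stab}
Let $\HH$ be an $\F$-free $r$-graph on $n$ vertices with at least $(\rho-o(1))\binom nr$ edges. Then
pruning deletes $o(n)$ vertices, and $\HH$ differs in $o(n^r)$ edges from the family of crossing sets
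of a balanced coloring.
\end{lemma}

\begin{proof}
We first show that a dense $\F$-free $r$-graph on $n$ vertices has $o(n^{v(H)})$ copies of $H$. Any
given vertex forms an edge with $r-1$ independent random vertices with probability at least $1-r^2/p$.
We may assume that $(2a+2r)^rr^2/p\le1/8$. Fix a copy of $H$, and map the other vertices of $\Phi$
independently at random. For each $h\in V(H)$, the image of $A_h\cup A_0$ fails to be complete with
probability at most $1/8$, and the same holds for $\{h\}\cup A_h$.

By Markov's inequality, for at least half of the images of $A_0$ the first failure has conditional
probability at most $1/4$. This set of images does not depend on $h$. Given such an image, each $A_h$
succeeds with probability at least $1/2$, independently of the others. So $\Omega(n^{v(H)})$ copies of
$H$ would give $\Omega(n^{v(\Phi)})$ copies of $\Phi$. By Lemmas~\ref{lem:blowup}
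and~\ref{lem:props}(i), there would be a copy of $\F$.

By Lemmas~\ref{lem:removal} and~\ref{lem:H}, dense $\F$-free $r$-graphs therefore satisfy the edge bound
and the stability statement of Lemma~\ref{lem:H}. Now prune $\HH$, obtaining $\HH'$ on $n'$ vertices.
Then
\[
 o(n^r)\ \ge\ |\HH'|-\rho\binom{n'}r\ \ge\ \varepsilon\left(\binom nr-\binom{n'}r\right)-o(n^r).
\]
So $n'=n-o(n)$, and the stability statement for $\HH'$ gives the one for $\HH$.
\end{proof}

The vertices $z_\LL$ were included for the next lemma. They rule out atypical links.

\begin{lemma}\label{lem:partition}
For large $n$, every dense $\F$-free $r$-graph $\HH$ with $n$ vertices and at least $t_p(n)$ edges has a
coloring whose bad edges form a $\PP$-free configuration.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stab}, there is a balanced coloring $\chi_0$ for which only $o(n^r)$ crossing sets are
missing from $\HH$. For a vertex $v$, let $\LL(v)$ be the set of $\chi_0$-types that occur at least
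$\varepsilon n^{r-1}$ times in its link. All other types account for $O(\varepsilon)n^{r-1}$ members of
the link.

The set $\LL(v)$ contains $D$ pairwise disjoint simple types. Otherwise fewer than $rD$ colors would meet
all its simple types. The degree of $v$ would then be at most
$(r^2(D+1)/p+O(\varepsilon))\binom{n-1}{r-1}$, contradicting density.

Suppose that $\LL:=\LL(v)$ is irregular, with coordinate $i$. For this paragraph, rename the colors of
$\chi_0$ so that $\LL$ becomes $\LL'$. Map $z_\LL$ to $v$. Map each petal at $z_\LL$ to a uniformly random
member of the link of $v$ of the same type, matching $\lambda_i$ with $\chi_0$. Map every other vertex $u$
of $\F$ to a uniformly random vertex of color $\lambda_i(u)$, making all choices independently. By
Lemma~\ref{lem:props}(iv) this is well defined, and it preserves the edges at $z_\LL$. Each outcome has
probability $O_\varepsilon(n^{1-N})$. Every other edge is mapped to a crossing set, so only $o(n^{N-1})$
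outcomes use a missing set or identify two vertices. Hence $\F\subseteq\HH$, a contradiction.

So for each $v$ some color $\chi(v)$ fits all of $\LL(v)$. There are $(\rho+o(1))\binom{n-1}{r-1}$ sets of
size $r-1$ whose type is fitted by $\chi(v)$. By density, the link of $v$ differs from this family in
$O(\varepsilon)n^{r-1}$ sets. If $\chi(v)\ne\chi_0(v)$, then $v$ lies in $\Omega(n^{r-1})$ missing
$\chi_0$-crossing sets, so this happens for only $o(n)$ vertices. It follows that the classes of $\chi$ have
size $n/p+o(n)$, and that every vertex lies in $O(\varepsilon)n^{r-1}$ missing $\chi$-crossing sets.

Suppose that the bad edges under $\chi$ contain some $P\in\PP$, with coordinate $i$. Rename the colors so
that this copy is colored by $\lambda_i$. Map each remaining vertex $u$ of $\F$ to a random vertex of
$\chi$-color $\lambda_i(u)$. By Lemma~\ref{lem:props}(iii), every edge outside $P$ is crossing and has at
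most one vertex with a prescribed image. So its image is missing with probability $O(\varepsilon)$. As
$\varepsilon$ is small in terms of $N$, we obtain a copy of $\F$ with positive probability, a contradiction.
\end{proof}

\subsection{Proof of the exact theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemmas~\ref{lem:colorings} and~\ref{lem:props}(ii), every coloring of $\F$ has a bad edge. So $\F$ is not
$r$-partite.

We prove (c) first. An embedding $f$ of $\F$ in $\widehat B$ induces a coloring of $\F$ whose bad edges are
mapped into $B$. By Lemma~\ref{lem:colorings}, $f$ is an embedding of some configuration $Y_j$ in $B$. Two
embeddings of $Y_j$ with the same image differ by an automorphism of $Y_j$. By Lemma~\ref{lem:props}(ii), they
give the same copy of $\F$. This proves (c). Together with (X1), it shows that $\widehat X_n$ is $\F$-free.

For (a), put $g(n):=t_p(n)+|X_n|$, and let $\HH$ be $\F$-free with $n$ vertices and at least $g(n)$ edges. Prune
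it to $\HH'$, which has $n'=n-o(n)$ vertices by Lemma~\ref{lem:stab}. Since
$g(n)-g(n-1)=(\rho+o(1))\binom{n-1}{r-1}$, we have $|\HH'|\ge g(n')$, with strict inequality if $n'<n$.

Color $\HH'$ as in Lemma~\ref{lem:partition}, and let $B$ be the configuration of its bad edges. By
Lemma~\ref{lem:props}(ii), the vertex set of each copy of any $Y_j$ in $B$ contains a missing crossing set. So at
least $\mu(B)$ crossing sets are missing, and (X2) gives
\[
 |\HH'|\le t_p(n')-\mu(B)+|B|\le g(n').
\]
Hence $n'=n$, and equality holds throughout. The coloring is therefore balanced, $B\cong X_n$, and
$\HH\cong\widehat X_n$. This proves (a). Since $|X_n|=O(n)$, Lemma~\ref{lem:stab} now shows that $\F$ is stable.

Finally, suppose that $X_n\cup\{e\}$ contains $P\in\PP$ with $v(P)\le s$. By Lemma~\ref{lem:props}(iii), every
choice of distinct further vertices in the appropriate classes extends this copy to an embedding of $\F$ in
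$\widehat X_n\cup\{e\}$. There are $\Omega(n^{N-s})$ such choices, which proves (b).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:main} and~\ref{thm:graph} show that Conjecture~\ref{conj} cannot be repaired by weakening its
conclusion. In no uniformity is $h_\F(n,1)$ bounded below by a function of $c(n,\F)$ that tends to infinity, even if
the function may depend on $\F$.

Erd\H{o}s asked whether $\ex(n,\F)+1$ edges always force two copies of a graph $\F$, and Qiao and Zhan~\cite{QZ} found
exceptions for certain orders $n$. Our construction gives a non-bipartite exception for all large $n$. Use $Q+1$ extra
tags in Section~\ref{sec:graph} instead of $Q$. The inequality in (X2) still holds, although its equality case does not.
The proof in Section~\ref{sec:final} still gives part (c) and $\ex(n,\F)=t_p(n)+|X_n|$. Deleting an edge from all but one
of the copies of $Y_1,\dots,Y_k$ in $Z_n$ then shows that $h_\F(n,1)=1$.

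Our graphs have large chromatic number, whereas the examples in~\cite{LLLW,ZLTH} include $3$-chromatic graphs. Also, the
linear range in Theorem~\ref{thm:main} relies on bad edges that join different color classes. These make $Y$ connected, and
so prevent pieces of different copies from being recombined. Graphs have no such edges.

\begin{problem}
Is there a stable non-bipartite graph $\F$ such that $c(n,\F)\to\infty$, while $h_\F(n,q)$ is bounded in $n$ for every
fixed $q$? Can the graph in Theorem~\ref{thm:graph} be chosen to be $3$-chromatic?
\end{problem}

\end{document}
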